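\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\D}{{\sf D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\MM}{\mathbb{M}}

\begin{document}

\title{Hopf coactions and the Nakayama bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Hopf algebra $K$ coact on an Artin-Schelter regular algebra $A$. We give a short proof of the identity of Chan, Walton and Zhang that relates the square of the antipode of $K$ to the Nakayama automorphism of $A$. The proof rests on one explicit operation on Hochschild cochains. It needs no Koszul or noetherian hypothesis, and it does not assume that the antipode is bijective.
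\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This note concerns a basic tool of noncommutative invariant theory: a formula for the square of the antipode of a Hopf algebra that coacts on an Artin-Schelter (AS) regular algebra. Our aim is to read this formula directly from the definition of the Nakayama automorphism.

Let $A$ be a connected graded AS regular algebra of global dimension $d$ over a field $k$, and put $A^e=A\otimes A^{op}$. The {\it Nakayama automorphism} of $A$ is the graded automorphism $\mu=\mu_A$ for which
\begin{equation}\label{E0.0.1}\tag{E0.0.1}
U:=\Ext^d_{A^e}(A,A^e)\cong {}^{\mu}A^1
\end{equation}
as $A$-bimodules, up to a shift of grading.

Suppose that a Hopf algebra $K$ with antipode $S$ coacts on $A$ by a grading-preserving map $\rho:A\to A\otimes K$. The coaction has a {\it homological codeterminant}, which is a grouplike element $\D\in K$ (Definition \ref{def1.1}). Write $\eta_{\D}(h)=\D^{-1}h\D$ for $h\in K$.

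Choose $r$ so that $V=A_1\oplus\cdots\oplus A_r$ generates $A$. If $A$ is $N$-Koszul, take $V=A_1$. For a basis $x_1,\dots,x_n$ of $V$, define matrices $\YY=(y_{ij})$ over $K$ and $\MM=(m_{ij})$ over $k$ by
\[
\rho(x_j)=\sum_i x_i\otimes y_{ij},\qquad \mu(x_i)=\sum_j m_{ij}x_j .
\]
As in \cite[(E4.1.1)]{CWZ}, with $\tau$ denoting the transpose, consider the assignment
\begin{equation}\label{E0.0.2}\tag{E0.0.2}
\eta_{\mu_A^\tau}:\ y_{ij}\longmapsto \big(\MM^\tau\,\YY\,(\MM^\tau)^{-1}\big)_{ij}.
\end{equation}

\begin{theorem}\label{thm0.1}
Let $A$ be a connected graded AS regular algebra. Let $K$ be a Hopf algebra that coacts on $A$ from the right, preserving the grading, with homological codeterminant $\D$.
\begin{enumerate}
\item[(a)] As maps $A\to A\otimes K$,
\[
(\mu_A\otimes\id)\circ\rho=\big(\id\otimes(\eta_{\D}\circ S^2)\big)\circ\rho\circ\mu_A .
\]
\item[(b)] If the coaction is inner-faithful, then $S$ is bijective, the assignment \eqref{E0.0.2} extends uniquely to a Hopf algebra automorphism of $K$, and
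\begin{equation}\label{E0.1.1}\tag{E0.1.1}
\eta_{\D}\circ S^2=\eta_{\mu_A^\tau}.
\end{equation}
\end{enumerate}
\end{theorem}

For $N$-Koszul $A$ and bijective $S$, part (b) is the main theorem of Chan, Walton and Zhang \cite[Theorem 0.1]{CWZ}. They conjectured that the $N$-Koszul hypothesis is unnecessary, and Theorem \ref{thm0.1} confirms this.

The original proof passes through the algebra $E=\Ext^*_A(k,k)$. It uses that $E$ is Frobenius \cite{LPWZ} and that the Yoneda product is compatible with the coaction. A matrix computation then expresses $S^2$ through the classical Nakayama automorphism $\mu_E$, and a theorem of Berger and Marconnet \cite[Theorem 6.3]{BM} converts $\mu_E$ into $\mu_A$. Reyes, Rogalski and Zhang established this conversion for noetherian algebras by means of Serre functors, and so obtained \eqref{E0.1.1} in that case \cite[Theorems 4.2 and 4.3]{RRZ2}. For $N$-Koszul algebras one can instead work with the Hopf algebra that preserves a twisted superpotential \cite{BDV,CWW}. This route needs two structure theorems: that $A$ comes from such a potential \cite{DV}, and that the twist is $\mu_A$ up to sign \cite{MS}.

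All of these arguments first locate $\mu_A$ in an auxiliary object. The proof below has no such step. The bimodule $U$ has a generator $u$ with $a*u=u*\mu(a)$. We write down a map $\delta:U\to U\otimes K$, check that $\delta(u)=u\otimes\D^{-1}$, and apply $\delta$ to this relation. Beyond \eqref{E0.0.1}, we use only the standard facts on minimal resolutions recalled in Section \ref{sec1}.

The idea that $U$ is equivariant up to a twist by $S^2$ comes from work on Hopf {\it actions} and smash products. Such twisted equivariant bimodules appear in \cite{RRZ1}; see also the earlier paper \cite{LWZ}. The closest result is due to Le Meur \cite{LM}, who puts this structure on the inverse dualizing complex of a dg module algebra over a Hopf algebra with bijective antipode. Our map $\delta$ is a comodule counterpart of that structure. What we add is a direct formula on cochains, valid for every $K$, and its use to prove Theorem \ref{thm0.1}. Working with $K$ itself matters here, because the Hopf dual of $K$ need not separate the elements of $K$.

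Section \ref{sec1} fixes definitions, Section \ref{sec2} contains the proof, and Section \ref{sec3} illustrates the formula in global dimension two.

\section{Background Material}\label{sec1}

Tensor products without a subscript are over $k$. For graded modules, $\Hom$ means the span of the homogeneous homomorphisms. The Hopf algebra $K$ is placed in degree zero.

\subsection{Artin-Schelter regularity}

A connected graded, locally finite algebra $A$ is {\it AS regular} if it has finite global dimension $d$ and, on both sides, $\Ext^i_A(k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$. We write $\pi:A\to k$ for the augmentation.

The minimal free resolution of $k$ then has length $d$, its terms have finite rank, and $\Tor^A_d(k,k)$ is one-dimensional \cite[Proposition 3.1]{SZ}. In particular, $A$ is a finitely generated algebra. Applying $-\otimes_Ak$ to the minimal graded free bimodule resolution of $A$ gives the minimal resolution of $k$. Hence this bimodule resolution also has length $d$ and terms of finite rank. It follows that
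\begin{equation}\label{E1.0.1}\tag{E1.0.1}
\Ext^d_{A^e}(A,-)\ \text{ preserves surjections and direct sums.}
\end{equation}

\subsection{The Nakayama bimodule}

The space $F=A\otimes A$ has two commuting bimodule structures, the {\it outer} and the {\it inner} one:
\[
a(s\otimes t)b=as\otimes tb,\qquad a*(s\otimes t)*b=sb\otimes at .
\]
We extend the notation $\pi$ to $F$ by $\pi(s\otimes t)=\pi(s)\pi(t)$.

Let $B$ be the bar resolution of $A$, with $B_i=A^{\otimes(i+2)}$ and differential $\partial$. Then $U=H^d\Hom_{A^e}(B,F)$. Here $\Hom$ refers to the outer structure, and the inner structure makes $U$ a bimodule.

The isomorphism \eqref{E0.0.1} exists for every AS regular algebra \cite[Lemma 1.2]{RRZ1}. It says that the lowest nonzero graded piece of $U$ is spanned by an element $u$ such that
\begin{equation}\label{E1.0.2}\tag{E1.0.2}
U \text{ is a free right $A$-module on } u,\qquad a*u=u*\mu(a)\quad(a\in A).
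\end{equation}
This is the convention of \cite{CWZ}. The automorphism called $\mu_A$ in \cite{RRZ1} is its inverse.

\subsection{Hopf coactions}

Throughout, $A$ is a right $K$-comodule algebra and each $A_i$ is a subcomodule. We write $\rho(a)=a_0\otimes a_1$ in Sweedler notation. Since the grading is preserved, $\pi(a_0)a_1=\pi(a)1_K$. The coaction is {\it inner-faithful} if $K$ is the only Hopf subalgebra $K'$ with $\rho(A)\subseteq A\otimes K'$.

Give each $B_i$ the tensor product coaction $p\mapsto p_0\otimes p_1$. The differential $\partial$ is colinear, because the multiplication of $A$ is. Moreover,
\begin{equation}\label{E1.0.3}\tag{E1.0.3}
(apb)_0\otimes(apb)_1=a_0p_0b_0\otimes a_1p_1b_1\qquad(a,b\in A,\ p\in B_i).
\end{equation}

\subsection{The homological codeterminant}

The quotient $\overline B=k\otimes_AB\otimes_Ak$ is a complex of right $K$-comodules with homology $\Tor^A_*(k,k)$. Its dual $\Hom_{A^e}(B,k)$ has cohomology $\Ext^*_{A^e}(A,k)=\Ext^*_A(k,k)$.

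\begin{definition}\label{def1.1}
The {\it homological codeterminant} is the grouplike element $\D\in K$ such that the coaction on the line $\Tor^A_d(k,k)$ is $w\mapsto w\otimes\D$. Equivalently, the transposed left coaction on the dual line $\Ext^d_A(k,k)$ is $\mathfrak e\mapsto\D\otimes\mathfrak e$.
\end{definition}

\begin{remark}\label{rem1.2}
This is the element $\D$ of \cite[Definition 1.5(b)]{CWZ}. There $S$ is bijective, and $\Ext_A(k,k)$ is computed from an injective resolution $I$ of $k$ by Hopf modules. Its right coaction comes from the usual rule on $\Hom_A$, which sends $g$ to the map
\[
m\longmapsto g(m_0)_0\otimes S^{-1}(m_1)g(m_0)_1 .
\]
Applying $S$ turns this into a left coaction. The rule is natural in both arguments of $\Hom_A$. So, for $P=B\otimes_Ak$, it is respected by the quasi-isomorphisms
\[
\Hom_A(k,I)\longrightarrow\Hom_A(P,I)\longleftarrow\Hom_A(P,k).
\]
On the last complex, the rule followed by $S$ sends $g$ to $m\mapsto g(m_0)m_1$. This is the transposed coaction of Definition \ref{def1.1}.

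Our normalization also agrees with \cite[Remark 2.4 and Lemma 5.1]{CWZ}. Some later papers, such as \cite{CWW}, write $\D^{-1}$ for the element that we call $\D$.
\end{remark}

\section{Proof of the main result}\label{sec2}

Let $A$ act on both sides of $F\otimes K$ through the outer structure of $F$. The inner structure extends to a bimodule structure over the algebra $A\otimes K$:
\[
(a\otimes h')*(m\otimes h)*(b\otimes h'')=(a*m*b)\otimes h'hh''.
\]
The same formula makes $U\otimes K$ an $(A\otimes K)$-bimodule. Put $\rho'=(\id\otimes S^2)\circ\rho$, and define a linear map of degree zero by
\[
\Phi:F\otimes K\to F\otimes K,\qquad
\Phi(s\otimes t\otimes h)=s_0\otimes t_0\otimes t_1\,S(h)\,S^2(s_1).
\]

\begin{lemma}\label{lem2.1}
For $a,b\in A$, $m\in F$ and $h\in K$, the following hold.
\begin{enumerate}
\item[(a)] $\Phi(a_0mb_0\otimes a_1hb_1)=a\,\Phi(m\otimes h)\,b$.
\item[(b)] $\Phi\big((a*m*b)\otimes h\big)=\rho(a)*\Phi(m\otimes h)*\rho'(b)$.
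\item[(c)] $(\pi\otimes\id)\Phi(m\otimes h)=\pi(m)S(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=s\otimes t$. The left side of (a) is
\[
a_0s_0\otimes t_0b_0\otimes t_1\,\big[b_1S(b_2)\big]\,S(h)\,\big[S(a_2)S^2(a_1)\big]\,S^2(s_1).
\]
Since $S(a_2)S^2(a_1)=S\big(S(a_1)a_2\big)$, the antipode axiom removes both brackets. What remains is $as_0\otimes t_0b\otimes t_1S(h)S^2(s_1)$, which is the right side of (a).

Both sides of (b) equal $s_0b_0\otimes a_0t_0\otimes a_1t_1S(h)S^2(s_1)S^2(b_1)$. Part (c) follows from $\pi(s_0)s_1=\pi(s)1_K$ and $\pi(t_0)t_1=\pi(t)1_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}(a)]
\underline{Step 1}: {\it the map $\delta$.} For $f\in\Hom_{A^e}(B_i,F)$, define
\[
\widetilde f:B_i\to F\otimes K,\qquad \widetilde f(p)=\Phi\big(f(p_0)\otimes p_1\big).
\]
By \eqref{E1.0.3} and Lemma \ref{lem2.1}(a), $\widetilde f$ is a bimodule map. Since $\partial$ is colinear, $f\mapsto\widetilde f$ is a map of complexes. By \eqref{E1.0.1}, we have $\Ext^d_{A^e}(A,F\otimes K)=U\otimes K$. So we obtain a degree-preserving map $\delta:U\to U\otimes K$, and Lemma \ref{lem2.1}(b) gives
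\begin{equation}\label{E2.1.1}\tag{E2.1.1}
\delta(a*\xi*b)=\rho(a)*\delta(\xi)*\rho'(b)\qquad(\xi\in U).
\end{equation}

\smallskip
\noindent\underline{Step 2}: {\it $\delta(u)=u\otimes\D^{-1}$.} Since $u$ spans a graded piece of $U$, we have $\delta(u)=u\otimes h$ for some $h\in K$. Let $f$ be a cocycle representing $u$, and let $z\in\overline B_d$ be a cycle whose class spans $\Tor_d^A(k,k)$.

By \eqref{E1.0.1}, the map $U\to\Ext^d_{A^e}(A,k)=\Tor^A_d(k,k)^*$ induced by $\pi$ is onto. It kills $u*A_{\geq1}$, so it cannot kill $u$. Thus the cocycle $g=\pi\circ f$, viewed as a functional on $\overline B_d$, satisfies $g(z)\neq0$.

The cocycles $f\otimes h$ and $\widetilde f$ differ by a coboundary. Compose both with $\pi\otimes\id$ and evaluate at the cycle $z$. By Lemma \ref{lem2.1}(c) and Definition \ref{def1.1},
\[
g(z)\,h=g(z_0)\,S(z_1)=g(z)\,S(\D).
\]
Hence $h=\D^{-1}$.

\smallskip
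\noindent\underline{Step 3}: {\it the identity.} Apply $\delta$ to $a*u=u*\mu(a)$. By \eqref{E2.1.1} and Step 2,
\[
(a_0*u)\otimes a_1\D^{-1}=\big(u*\mu(a)_0\big)\otimes\D^{-1}S^2\big(\mu(a)_1\big).
\]
By \eqref{E1.0.2}, we may replace $a_0*u$ by $u*\mu(a_0)$ and then cancel $u$. Multiplying on the right by $\D$ gives
\[
\mu(a_0)\otimes a_1=\mu(a)_0\otimes\D^{-1}S^2\big(\mu(a)_1\big)\D . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}(b)]
Since $\D$ is grouplike, $\theta=\eta_{\D}\circ S^2$ is a Hopf algebra endomorphism of $K$. Evaluate part (a) at $x_j$ and compare the coefficients of $x_i$. This gives $\sum_s m_{si}y_{sj}=\sum_t\theta(y_{it})m_{jt}$, that is,
\begin{equation}\label{E2.1.2}\tag{E2.1.2}
\theta(\YY)=\MM^\tau\,\YY\,(\MM^\tau)^{-1}.
\end{equation}
So $\theta$ extends \eqref{E0.0.2}.

The elements $S^l(y_{ij})$ with $l\ge0$ generate, as an algebra, a Hopf subalgebra $K'$. We have $\rho(A)\subseteq A\otimes K'$ because $V$ generates $A$. Inner-faithfulness gives $K'=K$. Hence $\theta$ is the only Hopf algebra endomorphism that extends \eqref{E0.0.2}, and \eqref{E0.1.1} holds.

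It remains to prove bijectivity, which is immediate if $S$ is assumed bijective as in \cite{CWZ}. In general, let $K_c$ be the span of the products of at most $c$ elements $S^l(y_{ij})$ with $l\le c$. The algebra map $\theta$ commutes with $S$, and by \eqref{E2.1.2} it maps the span of the $y_{ij}$ onto itself. So it maps each finite dimensional space $K_c$ onto itself, hence bijectively. Since $K$ is the increasing union of the $K_c$, the map $\theta$ is bijective. Therefore so are $S^2$ and $S$.
\end{proof}

\section{Examples}\label{sec3}

We check the conventions against the direct computations of \cite[Section 5]{CWZ}. Let $A$ be AS regular of global dimension two, with generators $x_1,\dots,x_n$ of degree one and one relation $w=\sum c_{ij}x_ix_j$. Here the matrix $C=(c_{ij})$ is invertible. The relation spans $\Tor_2^A(k,k)$, so $\D$ is determined by $\rho(w)=w\otimes\D$ in the free algebra.

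The last differential of the minimal bimodule resolution sends $1\otimes w\otimes1$ to $\sum c_{ij}(x_i\otimes x_j\otimes1+1\otimes x_i\otimes x_j)$. Dualizing gives the relations
\[
\sum_i c_{it}\,u*x_i+\sum_j c_{tj}\,x_j*u=0\qquad(1\le t\le n)
\]
in $U$. Hence $\MM=-C^{-1}C^\tau$.

\subsection{The skew polynomial ring}
For $w=x_2x_1-px_1x_2$, we get $\mu(x_1)=px_1$ and $\mu(x_2)=p^{-1}x_2$. By \eqref{E2.1.2},
\[
\D^{-1}S^2(\YY)\D=\begin{pmatrix}y_{11}&p^2y_{12}\\ p^{-2}y_{21}&y_{22}\end{pmatrix},
\]
as found in the proof of \cite[Lemma 5.3]{CWZ}.

\subsection{The Jordan plane}
For $w=x_2x_1-x_1x_2-x_1^2$, we get $\mu(x_1)=x_1$ and $\mu(x_2)=x_2-2x_1$. By \eqref{E2.1.2},
\[
\D^{-1}S^2(\YY)\D=\begin{pmatrix}y_{11}-2y_{21}&y_{12}+2y_{11}-2y_{22}-4y_{21}\\ y_{21}&y_{22}+2y_{21}\end{pmatrix},
\]
which agrees with \cite[Lemma 5.8]{CWZ}.

\end{document}
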